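\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\ce}{\tilde c}
\newcommand{\e}{\epsilon}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the characterization of the vertex operator
algebra $L(\frac12,0)\otimes L(\frac12,0)$}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Zhang and Dong that a simple,
rational and $C_2$-cofinite vertex operator algebra with $V_1=0$,
$\dim V_2=2$ and $c=\ce=1$ is isomorphic to
$L(\frac12,0)\otimes L(\frac12,0)$. The original proof determines the rational
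points of an elliptic curve. Here that step is replaced by an inequality
between the central charge of a Virasoro minimal model and the growth of its
character, and the $W$-algebra $W(2,2)$ is excluded by rescaling its generators.
\end{abstract}

\section{Introduction}

As a step toward classifying the rational vertex operator algebras of central
charge $1$, Zhang and Dong \cite[Theorem 4.7]{ZD} proved that
$L(1/2,0)\otimes L(1/2,0)$ is the only simple, rational and $C_2$-cofinite
vertex operator algebra $V$ with $V_1=0$ and $\dim V_2=2$ whose central charge
$c$ and effective central charge $\ce$ are both $1$. In this paper we give a
simpler proof, under the same hypotheses.

The proof in \cite{ZD} starts from the fact that the modes of $V_2$ form either
the $W$-algebra $W(2,2)$ or two commuting Virasoro algebras, with central
charges $c_1+c_2=1$. The first case is excluded by a block triangular Gram
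matrix and an estimate for the coefficients of vector-valued modular forms. In
the second case the same estimate and an argument with tensor powers show that
each $c_i$ is of the form $c_{s,t}=1-6(s-t)^2/st$. The equation
$c_{s_1,t_1}+c_{s_2,t_2}=1$ is then solved, following Elkies, by using that a
certain elliptic curve has rank $0$ and listing its torsion points.

Dong and Jiang \cite{DJ} later weakened the hypothesis to $\dim V_2\geq2$, by
reducing to the theorem of \cite{ZD}. Classifications at $c=1$ have recently
been given by Gannon and Rayhaun \cite{GR}, when all irreducible modules other
than $V$ have positive lowest weight, and by Xu \cite{X}, when $\ce=1$; see also
\cite{CGG}. These are much longer arguments which use tensor categories, and in
\cite{X} the case of $L(1/2,0)\otimes L(1/2,0)$ is referred to earlier work.

Our observation is that no Diophantine equation has to be solved. We measure a
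graded space by its exponential growth $g$, normalized so that a free boson has
$g=1$. Zhu's theorem gives $g(V)\leq\ce$ at once. This forces both Virasoro
subalgebras to be minimal models, whose growths are $g_i=1-6/s_it_i\geq c_i$.
Hence
$$1=c_1+c_2\leq g_1+g_2\leq g(V)\leq 1.$$
Equality means $t_i=s_i+1$. So both $c_i$, being nonzero, are at least $1/2$,
and therefore equal to $1/2$. The algebra $W(2,2)$ degenerates to two free
fields, and would give $g(V)\geq2$. Thus the elliptic curve, the tensor powers,
the coefficient estimate and the block matrix are not needed. The one
representation-theoretic fact that we quote and \cite{ZD} does not is the
classical formula for the vacuum character of a minimal model. It comes from the
Feigin--Fuchs theory on which \cite{ZD} also relies.

The division into two cases, the use of modular invariance to limit the size of
$V$, and the final step are taken from \cite{ZD}. The second of these ideas goes
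back to Dong and Mason \cite{DM}. The notion of growth and its value $1-6/st$
for minimal models are well known \cite{KW}, and the remark that this value
equals $c_{s,t}$ only for $t=s+1$ appears in \cite{DZ}. Contracting a Lie algebra
to a Heisenberg algebra is also a familiar device. Sun and Yang \cite{SY} use it
for affine vertex algebras, and they generalize the result of \cite{ZD} on
$W(2,2)$ by another method.

Section 2 contains the one fact about $W(2,2)$ that we need. In Section 3 we
compute the commutators of the modes of $V_2$. In Section 4 we introduce the
growth and prove the theorem. No result of \cite{ZD} is assumed.

\section{The $W$-algebra $W(2,2)$}

Fix $c\in\C$ and put $\kappa_m=\frac{m^3-m}{12}c$. A $W(2,2)$-module of central
charge $c$ is a vector space with operators $L_m,W_m$ $(m\in\Z)$ satisfying
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\kappa_m\delta_{m+n,0},\\
[L_m,W_n]=(m-n)W_{m+n}+\kappa_m\delta_{m+n,0},\qquad [W_m,W_n]=0.
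\end{gather*}
The following statement is equivalent to \cite[Theorem 2.1]{ZD}.

\begin{lem}\label{free}
Let $c\neq0$, and let $v$ be a nonzero vector in such a module with
$L_mv=W_mv=0$ for $m\geq-1$. Then the vectors
$$W_{-m_1}\cdots W_{-m_k}L_{-n_1}\cdots L_{-n_l}v,\qquad
m_1\geq\cdots\geq m_k\geq2,\quad n_1\geq\cdots\geq n_l\geq2,$$
are linearly independent.
\end{lem}

\begin{proof}
For $\e\neq0$ put $A_m=\e L_m$ and $B_m=\e^{-1}W_m$. Then
\begin{equation}\label{scaled}
\begin{gathered}
{}[A_m,A_n]=\e(m-n)A_{m+n}+\e^2\kappa_m\delta_{m+n,0},\\
[A_m,B_n]=\e(m-n)B_{m+n}+\kappa_m\delta_{m+n,0},\qquad [B_m,B_n]=0,\\
A_mv=B_mv=0\quad(m\geq-1).
\end{gathered}
\end{equation}
A nonempty word in the $A_m,B_m$ whose indices sum to $0$ has a factor of
nonnegative index. Moving this factor to the right until it kills $v$ leaves
only shorter words whose indices sum to $0$. By induction the word multiplies
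$v$ by a polynomial in $\e$. Only (\ref{scaled}) has been used, so the same
polynomial gives the answer whenever (\ref{scaled}) holds, even with $\e=0$.

It suffices to treat the vectors of a fixed $L_0$-weight $N$. Let
$X_1,\dots,X_r$ be the monomials of weight $N$ in the statement, written with
$A,B$ in place of $L,W$. Let $X_i^*$ be obtained from $X_i$ by the substitution
$A_{-m}\mapsto B_m$, $B_{-m}\mapsto A_m$. Then $X_i^*X_jv=G_{ij}(\e)v$ for a
matrix $G(\e)$ of polynomials.

For $\e=0$ the relations (\ref{scaled}) hold on the polynomial ring
$\C[a_m,b_m\mid m\geq2]$, with $v=1$,
$$A_{-m}=a_m,\quad B_{-m}=b_m,\quad
B_m=\kappa_m\frac{\partial}{\partial a_m},\quad
A_m=\kappa_m\frac{\partial}{\partial b_m}\qquad(m\geq2),$$
and $A_m=B_m=0$ for $|m|\leq1$. Since $\kappa_m\neq0$ for $m\geq 2$, this shows
that $G(0)$ is diagonal with nonzero diagonal entries. Hence $\det G(\e)\neq0$
for some $\e\neq0$. For this $\e$ the $X_jv$ are linearly independent, and they
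are scalar multiples of the given vectors.
\end{proof}

\section{Vertex operator algebras of the moonshine type}

As in \cite{ZD}, ``of the moonshine type'' means simple with $V_1=0$. In this
section $V$ is of the moonshine type, $\dim V_2=2$ and $c\neq0$.

First, $V_n=0$ for $n<0$ and $V_0=\C\1$. Indeed, if $v\in V_n$ with $n\leq0$,
then $L(-1)^{1-n}v\in V_1=0$, so $Y(v,z)$ is a polynomial in $z$. By the
commutator formula $v_{-1}$ commutes with all vertex operators. It is a scalar
by Schur's lemma, and so $v=v_{-1}\1\in\C\1$.

By \cite{L}, the invariant bilinear forms on a vertex operator algebra are
symmetric and correspond to the linear functionals on $V_0/L(1)V_1$. So $V$ has
such a form with $(\1,\1)=1$. As $V$ is simple, the form is nondegenerate on $V$,
and hence on $V_2$. For $a\in V_2$ write $a(m)=a_{m+1}$. Since $L(1)a=0$, the
adjoint of $a(m)$ is $a(-m)$.

By skew symmetry the product $ab=a_1b$ on $V_2$ is commutative, and $\omega/2$
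is its identity. For $a,b\in V_2$ we have
\begin{equation}\label{products}
a_0b+b_0a=L(-1)(ab),\quad a_2b=0,\quad a_3b=(a,b)\1,\quad (ab,\omega)=2(a,b).
\end{equation}
The first identity is skew symmetry, the second holds as $V_1=0$, and the last
two follow by taking adjoints. The bilinear map $a_0b-\frac12L(-1)(ab)$ is
alternating and vanishes for $a=\omega$. Since $\dim V_2=2$, it is zero. The
commutator formula now reads
\begin{equation}\label{bracket}
[a(m),b(n)]=\frac{m-n}{2}\,(ab)(m+n)+\frac{m^3-m}{6}\,(a,b)\,\delta_{m+n,0}.
\end{equation}

\begin{prop}\label{cases}
One of the following holds.

(i) There is $x\in V_2$ such that $L_m=L(m)$ and $W_m=x(m)$ make $V$ a
$W(2,2)$-module of central charge $c$.

(ii) $\omega=\omega^1+\omega^2$ with $\omega^i\in V_2$, and the operators
$L^i(m)=\omega^i(m)$ form two commuting Virasoro algebras with nonzero central
charges $c_1,c_2$ such that $c_1+c_2=c$.
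\end{prop}

\begin{proof}
A two-dimensional complex algebra with identity is isomorphic to $\C[x]/(x^2)$
or to $\C\oplus\C$. In the first case $(x,x)=0$ by (\ref{products}). By
nondegeneracy we can scale $x$ so that $(\omega,x)=c/2$, and (\ref{bracket})
gives (i). In the second case let $\omega^1/2,\omega^2/2$ be the primitive
idempotents. Then $(\omega^1,\omega^2)=0$ by (\ref{products}). So the numbers
$c_i=2(\omega^i,\omega^i)$ are nonzero and have sum $2(\omega,\omega)=c$, and
(\ref{bracket}) gives (ii).
\end{proof}

\begin{rem}
If $V_2$ generates $V$, then by simplicity $V$ is an irreducible highest weight
module for the Lie algebra in (i) or (ii). This is the classification in
\cite[Theorem 3.1]{ZD}.
\end{rem}

\section{Characterization of $L(1/2,0)\otimes L(1/2,0)$}

Throughout this section $q=e^{-2\pi y}$ with $y>0$. The \emph{growth} of a
nonzero graded space $M=\bigoplus_{n\geq0}M_n$ with all $M_n$ finite-dimensional
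is
$$g(M)=\liminf_{y\to0}\ \frac{12y}{\pi}\,\log\sum_{n\geq0}(\dim M_n)q^n.$$
Multiplying the series by a positive constant, or by a power of $q$, $1-q$ or
$y$, does not change $g(M)$. It is also clear that
\begin{equation}\label{add}
g(M)+g(M')\leq g(M'')\quad\text{if $M\otimes M'$ embeds in $M''$ as a graded
space.}
\end{equation}

A vertex operator algebra $V$ is \emph{rational} if its admissible modules are
completely reducible, and \emph{$C_2$-cofinite} if the vectors $u_{-2}v$ span a
subspace of finite codimension. Suppose that both conditions hold. By
\cite{Z,DLM}, $V$ has finitely many irreducible modules $M^j$, and their lowest
weights $\lambda_j$ are rational. Moreover the characters
$$\chi_j(\tau)=\operatorname{tr}_{M^j}e^{2\pi i\tau(L(0)-c/24)}$$
converge on the upper half plane, and their span is invariant under
$\tau\mapsto-1/\tau$. The \emph{effective central charge} is
$\ce=c-24\min_j\lambda_j$.

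\begin{lem}\label{upper}
If $V=\bigoplus_{n\geq0}V_n$ is simple, rational and $C_2$-cofinite, then
$g(V)\leq\ce$.
\end{lem}

\begin{proof}
Since $V$ is one of the $M^j$, its character at $\tau=iy$ is a fixed linear
combination of the $\chi_j(i/y)$. As $y\to0$ we have
$\chi_j(i/y)=O(e^{-2\pi(\lambda_j-c/24)/y})=O(e^{\pi\ce/(12y)})$.
\end{proof}

Next we recall the standard facts on the Virasoro algebra. Let $L(c,h)$ be the
irreducible module of central charge $c$ and highest weight $h$. Let
$\bar V(c,0)$ be the universal module of central charge $c$ generated by a
vector killed by all $L_m$ with $m\geq-1$. Write
$\ch_qM=\operatorname{tr}_Mq^{L_0-c/24}$ and
$\eta(q)=q^{1/24}\prod_{n\geq1}(1-q^n)$. For coprime integers $1<s<t$ put
$c_{s,t}=1-6(s-t)^2/st$. Parts (i) and (ii) below are in \cite{FF,R} (see also
\cite{IK}), and part (iii) is in \cite{DMZ}.

\begin{prop}\label{vir}
(i) The only nonzero quotients of $\bar V(c,0)$ are $\bar V(c,0)$ and $L(c,0)$.
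They coincide unless $c$ is one of the $c_{s,t}$.

(ii) $\eta(q)\ch_qL(c_{s,t},0)=\theta_{t-s}-\theta_{t+s}$, where
$\theta_a=\sum_{k\in\Z}q^{(2stk+a)^2/(4st)}$.

(iii) The vertex operator algebra $L(\frac12,0)\otimes L(\frac12,0)$ is simple
and rational. Its irreducible modules are the
$L(\frac12,h_1)\otimes L(\frac12,h_2)$ with
$h_1,h_2\in\{0,\frac1{16},\frac12\}$.
\end{prop}

The growth of these modules is known \cite{KW}. We include the computation.

\begin{lem}\label{virgrowth}
We have $g(\bar V(c,0))=1$ and $g(L(c_{s,t},0))=1-6/st$. In particular
$g(L(c,0))>0$ if $c\neq0$.
\end{lem}

\begin{proof}
The transformation law of $\eta$ gives $\eta(q)\sim y^{-1/2}e^{-\pi/(12y)}$ as
$y\to0$. Since $\ch_q\bar V(c,0)=q^{(1-c)/24}(1-q)/\eta(q)$, the first formula
follows. By Poisson summation,
$$\theta_a=\frac{1}{\sqrt{2sty}}\sum_{m\in\Z}
\cos\frac{\pi ma}{st}\;e^{-\pi m^2/(2sty)},$$
and therefore
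$$\theta_{t-s}-\theta_{t+s}=\frac{4}{\sqrt{2sty}}\sum_{m\geq1}
\sin\frac{\pi m}{s}\,\sin\frac{\pi m}{t}\;e^{-\pi m^2/(2sty)}.$$
The term $m=1$ is positive and dominates as $y\to0$. This gives the second
formula. Finally $st>6$ unless $(s,t)=(2,3)$, and $c_{2,3}=0$.
\end{proof}

In the next three lemmas $V$ is rational, $C_2$-cofinite and of the moonshine
type, with $c=\ce=1$ and $\dim V_2=2$. Thus $g(V)\leq1$ by Lemma \ref{upper}.

\begin{lem}\label{semisimple}
Case (i) of Proposition \ref{cases} does not occur.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{free}, with $v=\1$, shows that
$\bar V(1,0)\otimes\bar V(1,0)$ embeds in $V$ as a graded space. Then
$g(V)\geq2$ by (\ref{add}) and Lemma \ref{virgrowth}.
\end{proof}

So we are in case (ii). Let $U^i$ be the vertex subalgebra generated by
$\omega^i$. It is the module generated by $\1$ under the $L^i(m)$, and so it is
a nonzero quotient of $\bar V(c_i,0)$. On $U^i$ we have $L(0)=L^i(0)$.

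\begin{lem}\label{sum}
We have $g(U^1)+g(L(c_2,0))\leq g(V)$, and likewise with $1$ and $2$
interchanged.
\end{lem}

\begin{proof}
Fix $n$ and let $d=\dim L(c_2,0)_n$. The contravariant form on $L(c_2,0)$ is
nondegenerate. So the enveloping algebra of the second Virasoro algebra contains
elements $P_1,\dots,P_d$ raising weights by $n$ and $Q_1,\dots,Q_d$ lowering
weights by $n$ such that $Q_jP_k\1=\delta_{j,k}\1$ in $L(c_2,0)$. The same holds
in $U^2$, because $U^2\to L(c_2,0)$ is bijective in weight $0$. As the two
Virasoro algebras commute, $Q_jP_ku=\delta_{j,k}u$ for all $u\in U^1$. Hence
$(u^1,\dots,u^d)\mapsto\sum_kP_ku^k$ embeds $U^1\otimes L(c_2,0)_n$, as a graded
space, in the $n$-eigenspace of $L^2(0)$ on $V$. Now sum over $n$ and apply
(\ref{add}).
\end{proof}

\begin{lem}\label{ising}
Both $U^1$ and $U^2$ are isomorphic to $L(1/2,0)$.
\end{lem}

\begin{proof}
Since $c_1$ and $c_2$ are nonzero, Lemmas \ref{virgrowth} and \ref{sum} give
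$g(U^i)<1$. So $U^i$ is not $\bar V(c_i,0)$. By Proposition \ref{vir}(i),
$U^i=L(c_i,0)$ and $c_i=c_{s_i,t_i}$ for some $s_i,t_i$. The same two lemmas now
give
$$1=c_1+c_2=\sum_{i=1}^2\Bigl(1-\frac{6(t_i-s_i)^2}{s_it_i}\Bigr)
\leq\sum_{i=1}^2\Bigl(1-\frac{6}{s_it_i}\Bigr)\leq g(V)\leq1.$$
Hence $t_i=s_i+1$. As $c_i\neq0$ we have $s_i\geq3$, and so
$c_i=1-\frac{6}{s_i(s_i+1)}\geq\frac12$. Therefore $c_1=c_2=\frac12$.
\end{proof}

We can now prove the theorem of Zhang and Dong.

\begin{thm}\label{main}
Let $V$ be a simple, rational and $C_2$-cofinite vertex operator algebra with
$V_1=0$, $\dim V_2=2$ and $c=\ce=1$. Then $V\cong L(1/2,0)\otimes L(1/2,0)$.
\end{thm}

\begin{proof}
The commuting subalgebras $U^1$ and $U^2$ generate a subalgebra $U$ containing
$\omega$, which is a nonzero quotient of $U^1\otimes U^2$. By Lemma \ref{ising}
and Proposition \ref{vir}(iii), $U\cong L(1/2,0)\otimes L(1/2,0)$, and $V$ is a
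direct sum of irreducible $U$-modules, each of lowest weight $h_1+h_2\leq1$. But
the only vectors of weight at most $1$ in $V$ are the multiples of $\1$. So there
is just one summand, and $V=U$.
\end{proof}

We close with two remarks on the hypothesis $\ce=1$.

\begin{rem}
The proof still works if $c=1$ and $\ce<7/5$. Lemma \ref{semisimple} is
unchanged. Since $c_i\neq0$ we have $g(L(c_i,0))\geq2/5$, so again $g(U^i)<1$
and $U^i=L(c_{s_i,t_i},0)$. The $c_i$ are less than $1$ and have sum $1$, so they
are positive. The only pair with $st<20$ and $c_{s,t}>0$ is $(3,4)$. Thus either
$c_1=c_2=1/2$, or both $s_it_i\geq20$. The latter would give
$\ce\geq\frac7{10}+\frac7{10}$.
\end{rem}

\begin{rem}
The hypothesis on $\ce$ is part of \cite[Theorem 4.7]{ZD}, although the abstract
of \cite{ZD} omits it, and it cannot be dropped. The parafermion algebra
$K(sl_2,13)$ is simple, rational and $C_2$-cofinite \cite{ALY}. It has central
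charge $8/5$, and its subspaces of weights $1$ and $2$ have dimensions $0$ and
$1$. Since $c_{3,5}=-3/5$, the algebra $L(c_{3,5},0)\otimes K(sl_2,13)$ satisfies
all the other hypotheses of Theorem \ref{main}, but has
$\{c_1,c_2\}=\{-3/5,8/5\}$.
\end{rem}

\end{document}
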